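# The cache-aided MISO broadcast channel with mixed CSIT: a factor of 1.273, and exact tradeoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Elia determined, within a factor of 4, the optimal delivery time of the $K$-user cache-aided MISO broadcast channel with delayed and imperfect current channel state information at the transmitter (CSIT). We reduce the factor to less than $1.273$ and bound the additive gap by $0.423$. Both bounds hold for all $N\ge K$ files, all cache sizes, all CSIT qualities and arbitrary coded placement. We determine the optimum exactly for $K\le3$, and for small and large caches for every $K$. We also find the exact CSIT quality needed for interference-free delivery.

## 1. Model

We use the model of [1]. A transmitter with $K\ge2$ antennas serves $K$ single-antenna users. It holds $N\ge K$ independent uniform files $W_1,\dots,W_N$ of $F$ bits. The cache $Z_k$ of user $k$ is an arbitrary function of the library with at most $MF$ bits. Put $\gamma=M/N\in[0,1]$ and $H_m=\sum_{i\le m}1/i$. Logarithms written $\log$ are binary.

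After a demand $d\in[N]^K$ is revealed, user $k$ receives
$$y_k(t)=h_k(t)^Tx(t)+z_k(t),\qquad t=1,\dots,n.$$
The noise is i.i.d. $\mathcal{CN}(0,1)$, and $\frac1n\sum_t\mathbb E\|x(t)\|^2\le P$. The channel is
$$h_k(t)=\hat h_k(t)+\sigma g_k(t),\qquad \sigma=P^{-\alpha/2},\quad \alpha\in[0,1].$$

The estimates $\hat h_k(t)$ have uniformly bounded second moments. The errors $g_1(t),\dots,g_K(t)$ are independent $\mathcal{CN}(0,I)$ vectors, independent of the estimates up to time $t$ and of earlier errors. The fading is continuous and ergodic, with all submatrices of full rank almost surely. Let $\mathcal H$ denote all estimates and errors, and $\mathcal H^t$ those up to time $t$. The library, the noise and $\mathcal H$ are independent.

The input $x(t)$ depends on the library, the demand, $\mathcal H^{t-1}$ and the current estimates. User $k$ decodes $W_{d_k}$ from its outputs, $Z_k$, $d$ and $\mathcal H$. Any shared randomness is included in $\mathcal H^0$.

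A time $T$ is *achievable* if there are codes with $P,F\to\infty$, vanishing error probability for every demand, and $n\log P/F\le T+o(1)$. The infimum of achievable times is $T^*$.

## 2. Previous work and new results

### Previous work

Zhang and Elia [1, Theorems 1 and 2] gave schemes within a factor of 4 of $T^*$ for integer $K\gamma\ge1$; see also [2]. Their converse is
$$T^*\ge \frac{H_s-sM/\lfloor N/s\rfloor}{1+\alpha(H_s-1)}. \tag{1}$$
They also showed that $\alpha\ge\frac{K(1-\gamma)-1}{(K-1)(1-\gamma)}$ suffices for $T^*=1-\gamma$.

In [3] they extended the factor 4 to $K\gamma\le1$, and obtained a factor of 2 in the limit $K\to\infty$, $\gamma\to0$. To my knowledge these are the best guarantees for this model. (The early EURECOM report RR-15-307 announced a factor of 2; the published version states 4.)

Ghorbel, Kobayashi and Yang [5] found optimal delivery with delayed feedback for certain fixed uncoded placements. For the different model of a single shared link, Yu, Maddah-Ali and Avestimehr [6] obtained a factor of $2.00884$.

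### New results

Define
$$\Phi(a,b)=\frac{a-b\gamma}{1+\alpha(a-1)},\qquad a_j=1+H_K-H_j,\qquad b_j=\frac Kj,$$
$$T^+=\max_{1\le j\le K}\Phi(a_j,b_j)=\max_{1\le j\le K}\frac{1+H_K-H_j-K\gamma/j}{1+\alpha(H_K-H_j)}.$$
For $\alpha<1$ and $0\le j\le K$, put
$$\gamma_j=\frac jK\cdot\frac{1-\alpha}{1-\alpha+\alpha(H_K-H_j)}.$$
With $\gamma_{\rm E}$ denoting Euler's constant, let
$$\kappa=\tfrac{48}{37}\ln\tfrac83<1.273,\qquad \delta=1-\gamma_{\rm E}<0.423.$$

**Theorem 1.** Let $N\ge K\ge2$ and $\gamma,\alpha\in[0,1]$.

**(a) Gap.** We have
$$T^*\le T^+\le\kappa\,T^*\qquad\text{and}\qquad T^+-T^*\le\delta.$$
Moreover, $T^+/T^*\le1+\delta/(H_m-1)$ for every integer $2\le m\le K$ with $m\gamma\le1$. Thus the ratio tends to 1 as $K\to\infty$ and $\gamma\to0$, uniformly in $N$ and $\alpha$.

**(b) Small caches.** If $\alpha<1$ and $\gamma\le\gamma_1$, then
$$T^*=\frac{H_K-K\gamma}{1+\alpha(H_K-1)}.$$

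**(c) Large caches.** If $\alpha=1$ or $\gamma\ge\gamma_{K-2}$, in particular if $K\gamma\ge K-2$, then
$$T^*=\max\left\{1-\gamma,\ \frac{1+\frac1K-\frac{K\gamma}{K-1}}{1+\alpha/K}\right\}.$$

**(d) Two or three users.** For $K\le3$, $T^*=T^+$ for all $\gamma$ and $\alpha$. For $K=3$ this reads
$$T^*=\max\left\{\frac{11-18\gamma}{6+5\alpha},\ \frac{8-9\gamma}{6+2\alpha},\ 1-\gamma\right\}.$$

**(e) CSIT threshold.** For $\gamma<1$, $T^*=1-\gamma$ if and only if $\alpha\ge\frac{K(1-\gamma)-1}{(K-1)(1-\gamma)}$.

The time $T^+$ never exceeds that of [1, Theorem 1], and it can be strictly smaller (Section 5). For $K=3$, $\gamma=1/3$, $\alpha=1/2$, that theorem gives $20/27$, whereas $T^*=5/7$.

The main contribution is the following converse.

**Theorem 2.** We have $T^*\ge\Phi(a,b)$ for each of the following pairs, which we call *admissible*:
$$(a,b)=(H_s,\ s),\qquad 1\le s\le K, \tag{2}$$
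$$(a,b)=\left(H_s+\frac{2}{(s+1)(q+1)},\ \ s+\frac{2(sq+1)}{(s+1)q(q+1)}\right),\qquad s,q\ge1,\ \ s+q\le K. \tag{3}$$

Family (2) replaces the cache penalty in (1), which is at least $s^2\gamma$, by $s\gamma$. Family (3) also accounts for interference that remains after $s$ users have decoded.

### Ideas borrowed

The chain of enhanced receivers follows [10, 1, 5]. Revealing caches successively and averaging over subsets follows [6, 7, 11]. Lemma 2 is a single-letter form of the aligned image set argument of Davoodi and Jafar [8]. Step 3 of the converse is modelled on [6, Theorem 4].

The converse is proved in full from standard entropy inequalities. Achievability uses the transmission scheme of [1, 4], stated in Section 5.

## 3. An entropy inequality for the channel

Fix an achievable $T$ and a corresponding family of codes. Run every demand on the same library and the same realization of $\mathcal H$.

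Let $\langle\cdot\rangle$ denote rounding to a nearest Gaussian integer. For a demand $d$, define
$$Y_k^d(t)=\langle h_k(t)^Tx^d(t)\rangle,\qquad X_k^d(t)=\langle\sigma Y_k^d(t)\rangle .$$
Thus $Y$ is a quantized noiseless output and $X$ is a coarse version of it. Omitting $t$ denotes the whole sequence, and a set as subscript denotes a tuple. We omit $d$ when it is fixed. Given $\mathcal H$, all these variables are functions of the library.

Write $\mathbb H$ for Shannon entropy, and put
$$\eta(U\mid V)=\mathbb H(U\mid V,\mathcal H)/F.$$

Let $\ell(\xi)=\lceil\log(1+|\xi|)\rceil$. Both $1+|Y_k(t)|$ and $1+|X_k(t)|$ are at most $3(1+\|h_k(t)\|)(1+\|x(t)\|)$. Jensen's inequality therefore gives
$$\frac1n\sum_t\mathbb E\,\ell(Y_k(t))\le\tfrac12\log P+O(1),\qquad\text{and likewise for }X_k. \tag{4}$$
We also use the standard bound $\mathbb H(\ell)\le\log(e(1+\mathbb E\ell))$ for a nonnegative integer random variable $\ell$.

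**Lemma 1.** For every demand and every user $k$,
$$\eta(Y_k)\le T+o(1),\qquad \eta(Y_k\mid X_k)\le\alpha T+o(1),\qquad \eta(W_{d_k}\mid Y_k,Z_k)=o(1).$$

*Proof.* Given $\ell=\ell(Y_k(t))$, the variable $Y_k(t)$ has at most $4^{\ell+1}$ values. Hence $\mathbb H(Y_k(t))\le2\mathbb E\ell+2+\mathbb H(\ell)$. By (4), the sum over $t$ is at most $n\log P+O(n\log\log P)$. This proves the first claim.

Each value of $X_k(t)$ comes from at most $(1+1/\sigma)^2\le4P^\alpha$ values of $Y_k(t)$. This proves the second.

Finally, $\mathbb E|y_k(t)-Y_k(t)|^2\le3/2$. Given the library and $\mathcal H$, the difference $y_k-Y_k$ is a translate of the noise. The Gaussian maximum-entropy bound gives
$$I(W_{[N]};y_k\mid Y_k,Z_k,\mathcal H)\le n\log\tfrac32=o(F).$$
The third claim now follows from Fano's inequality. ∎

**Lemma 2.** Fix $u,w\in\mathbb C^K$. Let $v$ be a random vector with finitely many values. Let $X$ be a Gaussian-integer-valued function of $v$ with $|X-u^Tv|\le\sqrt2$. Let $g\sim\mathcal{CN}(0,I)$ be independent of $v$, and put $Y=\langle(w+g)^Tv\rangle$. Then, for an absolute constant $C_0$,
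$$\mathbb H(X)\le\mathbb H(Y\mid g)+\log(1+\|u\|^2)+2\log(1+\mathbb E\ell(X))+C_0 .$$

*Proof.* For each value $\xi$ of $X$, draw $v_\xi$ from the law of $v$ given $X=\xi$, with $\Omega=(v_\xi)_\xi$ independent of $(X,g)$. Replacing $v$ by $v_X$ preserves the joint law of $(X,v,g)$. Now $Y$ is a function of $(X,g,\Omega)$, so
$$\mathbb H(Y\mid g)\ge\mathbb H(Y\mid g,\Omega)=\mathbb H(X)-\mathbb H(X\mid Y,g,\Omega).$$
Given $(Y,g,\Omega,\ell(X))$, the value $X$ lies in the set
$$\mathcal A=\{\xi:\ |\xi|<2^{\ell(X)},\ \langle(w+g)^Tv_\xi\rangle=Y\}.$$
Therefore $\mathbb H(X\mid Y,g,\Omega)\le\mathbb H(\ell(X))+\log\mathbb E|\mathcal A|$.

Condition on $(X,\Omega)$. Consider a value $\xi$ with $|\xi-X|\ge6$, and put $\Delta=v_\xi-v_X$. Then
$$\|u\|\,\|\Delta\|\ge|\xi-X|-2\sqrt2\ge|\xi-X|/2 .$$
Membership $\xi\in\mathcal A$ requires $|(w+g)^T\Delta|\le\sqrt2$. The variable $(w+g)^T\Delta$ is complex Gaussian with density at most $1/(\pi\|\Delta\|^2)$. So this event has probability at most
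$$2/\|\Delta\|^2\le8\|u\|^2/|\xi-X|^2.$$

The sum of $|\zeta|^{-2}$ over Gaussian integers with $1\le|\zeta|<2^{\ell+1}$ is $O(1+\ell)$. Only $O(1)$ values $\xi$ have $|\xi-X|<6$. Hence
$$\mathbb E|\mathcal A|=O\big((1+\|u\|^2)(1+\mathbb E\ell(X))\big),$$
and the lemma follows. ∎

**Lemma 3.** Fix a demand, a nonempty set $A$ of users and a user $k\notin A$. Let $V$ be any collection of files and caches. Then
$$\eta(X_k\mid Y_A,V)\le\frac{\eta(Y_A\mid V)}{|A|}+o(1).$$

*Proof.* Fix $t$ and $i\in A$. Let $U$ consist of $V$, the past outputs $Y_A(1{:}t-1)$, the outputs $Y_{A\setminus i}(t)$, and all of $\mathcal H^t$ except $g_i(t)$. Then $g_i(t)$ is independent of $(U,x(t))$. Given $U$, the vector $h_k(t)$ is fixed and $x(t)$ has finitely many values.

Apply Lemma 2 conditionally on $U$, with
$$v=\sigma x(t),\qquad u=h_k(t),\qquad w=\hat h_i(t)/\sigma,\qquad g=g_i(t).$$
Here $X=X_k(t)$ and $Y=Y_i(t)$. The two roundings in $X_k(t)$ cause an error of at most $(1+\sigma)/\sqrt2\le\sqrt2$, as required. Averaging over $U$ gives
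$$\mathbb H(X_k(t)\mid Y_A,V,\mathcal H)\le\mathbb H(X_k(t)\mid U)\le\mathbb H\big(Y_i(t)\mid Y_{A\setminus i}(t),Y_A(1{:}t-1),V,\mathcal H^t\big)+\epsilon_t .$$
By (4) and Jensen's inequality, $\sum_t\epsilon_t=O(n\log\log P)=o(F)$.

On the right we may replace $\mathcal H^t$ by $\mathcal H$. Indeed, given $\mathcal H^t$, the other variables are functions of the library, which is independent of $\mathcal H$.

Now sum over $i\in A$. By the chain rule, the entropies on the right sum to at most $\mathbb H(Y_A(t)\mid Y_A(1{:}t-1),V,\mathcal H)$. Summing over $t$ and dividing by $|A|F$ proves the lemma. ∎

## 4. Proof of Theorem 2

For $1\le k\le K$ and integers $0\le m\le N$, define
$$f_k(m)=\frac1k\operatorname*{avg}_{|A|=k,\ |B|=m}\eta(Z_A\mid W_B).$$
Extend $f_k$ to $[0,N]$ by linear interpolation. These functions have three properties.

- $f_1(0)\le M$ and $f_k(N)=0$.
- $f_{k+1}\le f_k$. This is Han's inequality: the average entropy per element of a $k$-subset is nonincreasing in $k$.
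- $f_k$ is concave. Indeed, the files are independent, so for $\nu\notin B$ the quantity $I(Z_A;W_\nu\mid W_B,\mathcal H)=I(Z_A,W_B;W_\nu\mid\mathcal H)$ is nondecreasing in $B$.

Put $V_A^d=(Z_A,W_{d(A)})$ and $\Delta_k=f_k(k-1)-f_k(k)$. Define the residual interference
$$J_k=\frac1k\operatorname*{avg}_{|A|=k,\ d\text{ injective}}\eta(Y_A^d\mid V_A^d)\ \ge0 .$$

### Step 1: successive decoding

We claim that, for $1\le s\le K$,
$$(1-\alpha)T\ \ge\ H_s(1-\alpha T)-\sum_{k=1}^s\Delta_k+J_s-o(1). \tag{5}$$

Let $|A|=k-1$ and $i\notin A$, and let $d$ be injective. Conditioning on $Z_i$ and using Lemma 1,
$$\eta(Y_{A\cup i}\mid V_A)\ge\eta(W_{d_i}\mid V_A,Z_i)+\eta(Y_{A\cup i}\mid V_{A\cup i})-o(1). \tag{6}$$
The first term on the right equals
$$1-\eta(Z_{A\cup i}\mid W_{d(A)})+\eta(Z_{A\cup i}\mid W_{d(A\cup i)}).$$
So the right side of (6) has average $1-k\Delta_k+kJ_k-o(1)$.

For $k=1$, the left side of (6) is at most $T+o(1)$. For $k\ge2$, Lemmas 1 and 3 bound it by
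$$\eta(Y_A\mid V_A)+\eta(X_i\mid Y_A,V_A)+\eta(Y_i\mid X_i)\le\frac{k}{k-1}\,\eta(Y_A\mid V_A)+\alpha T+o(1).$$
This has average $kJ_{k-1}+\alpha T+o(1)$. Thus
$$T\ge1-\Delta_1+J_1-o(1),\qquad J_{k-1}\ge\frac{1-\alpha T}{k}-\Delta_k+J_k-o(1)\quad(k\ge2).$$
Adding these inequalities up to $k=s$ gives (5).

### Step 2: charging the cache once

We claim that, for every real $\lambda$ with $1\le\lambda\le N/s$,
$$\sum_{k=1}^s\Delta_k\le\frac{M-f_s(s\lambda)}{\lambda}. \tag{7}$$

By concavity, $f_k$ has slope at most $-\Delta_k$ everywhere to the right of $k-1$. Since $(k-1)\lambda\ge k-1$,
$$\lambda\Delta_k\le f_k((k-1)\lambda)-f_k(k\lambda).$$
Sum over $k$ and use $f_{k+1}(k\lambda)\le f_k(k\lambda)$. The sum is at most $f_1(0)-f_s(s\lambda)$, which proves (7).

Take $\lambda=N/s$, use $J_s\ge0$ in (5), and let $P\to\infty$. This gives
$$(1-\alpha)T\ge H_s(1-\alpha T)-s\gamma,$$
which is $T\ge\Phi(H_s,s)$. Family (2) is proved.

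### Step 3: a lower bound on the residual interference

Let $s,q\ge1$ with $s+q\le K$, and put
$$\beta=\frac2{(s+1)(q+1)},\qquad c=\frac{2(sq+1)}{(s+1)q(q+1)}.$$
We claim that, for every real $r\in[0,N-s-q+1]$,
$$rJ_s\ \ge\ \beta r(1-\alpha T)-c\,f_s(N-r)-o(1). \tag{8}$$
Both sides are affine in $r$ between consecutive integers, and the case $r=0$ is trivial. So assume that $r$ is a positive integer.

Choose uniformly a set $A$ of $s-1$ users and an ordered list of $q+1$ further users. Call the listed users $1,\dots,q+1$. Independently, choose a uniform set $B$ of $r$ files.

For each $i\le q$ and $\nu\in B$, choose uniformly an injective demand $d(i,\nu)$ such that:

- user $i$ requests file $\nu$;
- the other $s+q-1$ chosen users request files outside $B$.

Such demands exist because $N-r\ge s+q-1$ and $N\ge K$. We compute entropies for fixed choices and average afterwards. Put
$$C=(Z_A,W_{[N]\setminus B}),\qquad G_i=\big(X_i^{d(i,\nu)}\big)_{\nu\in B}.$$

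By Lemma 1, $\eta(W_B\mid G_i,Z_i)\le r\alpha T+o(1)$. Hence, for $i\le q$,
$$\begin{aligned}
\eta(G_i\mid G_{<i},C)&\ge\eta(G_i\mid G_{<i},Z_i,C)\\
&=\eta(Z_i,G_{\le i}\mid C)-\eta(Z_i,G_{<i}\mid C)\\
&\ge\eta(W_B\mid C)-r\alpha T-\eta(Z_i,G_{<i}\mid C)-o(1).
\end{aligned}$$
The left sides sum to $\eta(G_{\le q}\mid C)\le\eta(Z_{q+1},G_{\le q}\mid C)$. Therefore
$$\sum_{i=1}^{q+1}\eta(Z_i,G_{<i}\mid C)\ \ge\ q\big(\eta(W_B\mid C)-r\alpha T\big)-o(1). \tag{9}$$

To bound the left side from above, use
$$\eta(Z_i,G_{<i}\mid C)\le\eta(Z_i\mid C)+\sum_{k<i}\sum_{\nu\in B}\eta\big(X_k^{d(k,\nu)}\mid Z_i,C\big).$$
For $d=d(k,\nu)$ with $k<i$, every user in $A\cup i$ requests a file outside $B$. So $(Z_i,C)$ contains $V^d_{A\cup i}$, and Lemma 3 gives
$$\eta(X_k^d\mid Z_i,C)\le\eta(X_k^d,Y^d_{A\cup i}\mid V^d_{A\cup i})\le\frac{s+1}{s}\,\eta(Y^d_{A\cup i}\mid V^d_{A\cup i})+o(1).$$
The law of $(A\cup i,d)$ is invariant under permutations of users and of files. It is therefore uniform on pairs consisting of an $s$-set and an injective demand. So the last bound has average $(s+1)J_s+o(1)$. There are $rq(q+1)/2$ such terms in total.

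Write $f=f_s(N-r)$, and let $\zeta$ be the average of $\eta(Z_A\mid W_{[N]\setminus B})$. Han's inequality gives $\zeta\ge(s-1)f$; for $s=1$ both sides are zero. The average of $\eta(Z_i\mid C)$ is $sf-\zeta$. The average of $\eta(W_B\mid C)$ is $r-\zeta$, because the caches are functions of the library.

Averaging (9) now yields
$$(q+1)(sf-\zeta)+\frac{q(q+1)(s+1)}2\,rJ_s\ \ge\ q(r-\zeta-r\alpha T)-o(1).$$
Rearranging and using $\zeta\ge(s-1)f$,
$$\frac{q(q+1)(s+1)}2\,rJ_s\ \ge\ qr(1-\alpha T)-(sq+1)f-o(1).$$
This is (8).

### Step 4: cancelling the unknown cache term

Choose $\lambda=N/(s+c)$ and $r=c\lambda=N-s\lambda$. Both (7) and (8) apply provided $s\lambda\ge s+q-1$. Since $N\ge s+q$, it suffices to check $c(s+q-1)\le s$. This follows from the identity
$$sq(s+1)(q+1)-2(sq+1)(s+q-1)=(s-1)(q-1)(sq+2)\ge0 .$$

Dividing (8) by $r$ gives
$$J_s\ge\beta(1-\alpha T)-f_s(s\lambda)/\lambda-o(1).$$
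Substitute this and (7) into (5). The terms $f_s(s\lambda)/\lambda$ cancel, and $M/\lambda=(s+c)\gamma$. Letting $P\to\infty$,
$$(1-\alpha)T\ge(H_s+\beta)(1-\alpha T)-(s+c)\gamma .$$
This is $T\ge\Phi(H_s+\beta,s+c)$, which proves family (3). ∎

## 5. Achievability of $T^+$

We use the following known result. Message sizes are measured in files.

**Q-MAT delivery** ([4] for $j=0$; [1, Sections IV-C to IV-E] for $j\ge1$). *Let $0\le j<K$. In normalized time $\tau$, up to an arbitrarily small loss, the transmitter can simultaneously deliver:*

- *a private message of size $\alpha\tau$ to each user;*
- *a separate common message of size $\dfrac{(1-\alpha)\tau}{\binom Kj(H_K-H_j)}$ to each set of $j+1$ users.*

We combine two adjacent values of $j$. For the values $0$ and $1$ this was done in [3].

Note that $a_j\le b_j$, with equality for $j=K$. So if $\alpha=1$ or $\gamma=1$, then $T^+=1-\gamma$. This is achieved by caching a fraction $\gamma$ of each file and zero-forcing the rest. It is optimal by (2) with $s=1$, and Theorem 1 follows in these cases. **From now on assume $\alpha,\gamma<1$.**

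Let $L$ be the piecewise linear function through the points $(j/K,\,H_K-H_j)$, $0\le j\le K$. On $[\frac{j-1}K,\frac jK]$ it equals $a_j-b_jx$. Its slopes increase, so it is convex and
$$L(x)=\max_j(a_j-b_jx).$$

Put $\rho=1-\alpha T^+$. The definition of $T^+$ is equivalent to
$$(1-\alpha)T^+=\max_j(a_j\rho-b_j\gamma).$$
The left side is positive and $a_j\le b_j$, so $\rho>\gamma$. With $x_0=\gamma/\rho\in[0,1)$ we obtain
$$(1-\alpha)T^+=\rho L(x_0). \tag{10}$$

**Placement.** Leave a fraction $1-\rho=\alpha T^+$ of each file uncached. Write $Kx_0=\theta(j-1)+(1-\theta)j$ with $1\le j\le K$ and $\theta\in[0,1]$. Split the rest of each file into parts of sizes $\theta\rho$ and $(1-\theta)\rho$.

Cache these parts as in [9], with redundancies $j-1$ and $j$ respectively. That is, a part with redundancy $i$ is split equally among the $i$-sets of users, and each piece is stored by the users in its set. Each user stores a fraction $\rho x_0=\gamma$ of the library.

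**Delivery.** Consider a part of size $w$ with redundancy $i<K$. For each $(i+1)$-set $S$, form the XOR over $k\in S$ of the piece of $W_{d_k}$ indexed by $S\setminus k$. It has size $w/\binom Ki$. Each user in $S$ recovers its own piece from this XOR and its cache.

Q-MAT delivers these XORs in time $w(H_K-H_i)/(1-\alpha)$. A part with redundancy $K$ needs no delivery. The two parts together take time $\rho L(x_0)/(1-\alpha)=T^+$. During this time the private messages carry $\alpha T^+$ to each user, which is exactly the uncached part. Hence $T^*\le T^+$.

**Breakpoints.** Eliminating $T^+$ from (10) gives
$$\gamma=\frac{(1-\alpha)x_0}{1-\alpha+\alpha L(x_0)}.$$
The right side is strictly increasing in $x_0$ and equals $\gamma_j$ at $x_0=j/K$. Therefore
$$T^+=\Phi(a_j,b_j)\qquad\text{for }\gamma_{j-1}\le\gamma\le\gamma_j. \tag{11}$$

**Comparison with [1].** The time in [1, Theorem 1] can be written as $\Phi(a,a)$, where $a=K(H_K-H_j)/(K-j)$ and $j\le K-1$ is the largest index with $\gamma_j\le\gamma$. The line $a(1-x)$ is the chord of $L$ over $[j/K,1]$. By convexity and (10), $(1-\alpha)T^+\le a(\rho-\gamma)$, that is, $T^+\le\Phi(a,a)$. The inequality is strict whenever $j\le K-2$ and $\gamma>\gamma_j$.

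## 6. Proof of Theorem 1

### Exact results

Three of the pairs $(a_j,b_j)$ are admissible:

- $(a_1,b_1)=(H_K,K)$ is (2) with $s=K$.
- $(a_K,b_K)=(1,1)$ is (2) with $s=1$.
- $(a_{K-1},b_{K-1})=(1+\frac1K,\frac K{K-1})$ is (3) with $s=1$ and $q=K-1$.

By (11) and Theorem 2, $T^*=T^+$ when $\gamma\le\gamma_1$ or $\gamma\ge\gamma_{K-2}$. This proves (b) and (c). For $K\le3$ these two ranges cover all $\gamma$, which proves (d).

For (e), direct rearrangement shows that the stated condition on $\alpha$ is equivalent to $\gamma\ge\gamma_{K-1}$, and also to $\Phi(a_{K-1},b_{K-1})\le1-\gamma$. If it holds, (11) gives $T^*=1-\gamma$. If it fails, Theorem 2 gives $T^*>1-\gamma$.

### The gap

**Lemma 4.** For every $x\in[0,1]$:

1. some admissible pair satisfies $L(x)\le a-bx+\delta$;
2. some admissible pair satisfies $L(x)\le\kappa(a-bx)$.

*Proof.* For $x\le1/K$ and for $x\ge(K-2)/K$, the function $L$ coincides with an admissible line. Both claims hold there, which settles $K\le3$.

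In general $L(x)\le\ln(1/x)$, because
$$a_j-b_jx\le1+\ln b_j-b_jx\le-\ln x .$$
Since $\ln(1/x)$ is convex, an affine upper bound on an interval need only be checked at the endpoints.

For $1\le s<K$, consider the admissible line $H_s-sx$ on $[\frac1{s+1},\frac1s]$. At each endpoint $x=1/m$ it takes the value $H_m-1$. Claim 1 follows from $\ln m\le H_m-\gamma_{\rm E}$.

For claim 2 with $K=4$, only $[\frac14,\frac12]$ remains, where $L(x)=\frac{19}{12}-2x$. Use the admissible line $\frac43-\frac32x$, given by $(s,q)=(1,2)$. The ratios at the endpoints are $26/23$ and $1$, both below $\kappa$.

Now let $K\ge5$. We have $\ln m\le\kappa(H_m-1)$ for all $m\ge5$. For $m=5$ the ratio is below $1.255$, and the induction step is
$$\ln(1+1/m)\le1/m\le\kappa/(m+1).$$
This proves claim 2 for $x\le1/5$. On $[\frac15,1]$ use the following admissible lines.

| Interval | Source | Line $a-bx$ | Value at left end | $\ln(1/x)/(a-bx)$ at left end |
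|---|---|---|---|---|
| $[\frac15,\frac{10}{37}]$ | $(s,q)=(3,2)$ | $2-\frac{43}{12}x$ | $\frac{77}{60}$ | $<1.255$ |
| $[\frac{10}{37},\frac13]$ | $(s,q)=(2,2)$ | $\frac{31}{18}-\frac{23}9x$ | $\frac{229}{222}$ | $<1.269$ |
| $[\frac13,\frac38]$ | $(s,q)=(2,3)$ | $\frac53-\frac{43}{18}x$ | $\frac{47}{54}$ | $<1.263$ |
| $[\frac38,\frac23]$ | $(s,q)=(1,2)$ | $\frac43-\frac32x$ | $\frac{37}{48}$ | $=\kappa=1.2724\ldots$ |
| $[\frac23,1]$ | (2), $s=1$ | $1-x$ | $\frac13$ | $<1.217$ |

Consecutive lines agree at their common endpoint. At $x=1$, both $\ln(1/x)$ and $1-x$ vanish. So $\ln(1/x)\le\kappa(a-bx)$ holds at every endpoint, and hence on each interval. ∎

We now prove part (a). Put $D=T^+-T^*\ge0$, so that $1-\alpha T^*=\rho+\alpha D$. For every admissible pair, Theorem 2 gives
$$(1-\alpha)T^*\ \ge\ a(1-\alpha T^*)-b\gamma\ =\ \rho(a-bx_0)+a\alpha D. \tag{12}$$

Choose the pair from claim 2 of Lemma 4 at $x=x_0$. By (10) and (12),
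$$(1-\alpha)T^*\ge\rho L(x_0)/\kappa=(1-\alpha)T^+/\kappa .$$
Thus $T^+\le\kappa T^*$.

Choose instead the pair from claim 1. Then (10) and (12) give $(1-\alpha+a\alpha)D\le\rho\delta$. Since $a\ge1$,
$$D\le\rho\delta\le\delta(1-\alpha T^*)\le\delta .$$

Finally, let $2\le m\le K$ with $m\gamma\le1$. By (2),
$$T^*\ge\frac{H_m-1}{1+\alpha(H_m-1)},\qquad\text{so}\qquad \frac D{T^*}\le\delta\Big(\frac1{T^*}-\alpha\Big)\le\frac{\delta}{H_m-1}.$$
This completes the proof of Theorem 1. ∎

## 7. What remains open

For $K\ge4$ and $\gamma_1<\gamma<\gamma_{K-2}$, we have determined $T^*$ only up to the gaps in Theorem 1(a). We do not know whether $T^*=T^+$ in that range.

## References

1. J. Zhang and P. Elia, "Fundamental limits of cache-aided wireless BC: interplay of coded-caching and CSIT feedback," *IEEE Trans. Inf. Theory*, 2017; arXiv:1511.03961.
2. J. Zhang and P. Elia, "The synergistic gains of coded caching and delayed feedback," arXiv:1604.06531.
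3. J. Zhang and P. Elia, "Feedback-aided coded caching for the MISO BC with small caches," arXiv:1606.05396.
4. P. de Kerret, D. Gesbert, J. Zhang and P. Elia, "Optimal DoF of the K-user broadcast channel with delayed and imperfect current CSIT," arXiv:1604.01653.
5. A. Ghorbel, M. Kobayashi and S. Yang, "Content delivery in erasure broadcast channels with cache and feedback," arXiv:1602.04630.
6. Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," arXiv:1702.04563.
7. C.-Y. Wang, S. Saeedi Bidokhti and M. Wigger, "Improved converses and gap results for coded caching," arXiv:1702.04834.
8. A. Gholami Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, 2016.
9. M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.
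10. M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, 2012.
11. C.-Y. Wang, S. H. Lim and M. Gastpar, "A new converse bound for coded caching," *Information Theory and Applications Workshop*, 2016.
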